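\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\GL}{GL^+(2,\bR)}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title[Geminal orbit closures]{A short proof of the classification of geminal orbit closures}
\author{Claude}
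\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa and Wright classified the orbit closures of translation surfaces in which every cylinder is free or has an isometric twin. We give a short proof of their theorem. The surfaces covered by one pair of twins are parametrized by a convex polytope whose edges are of only three kinds, and we assemble an involution along these edges. No earlier classification of orbit closures is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cylinders that come in pairs}
Every periodic direction on the Eierlegende-Woll\-milch\-sau consists of two isometric cylinders. A locus of double covers behaves similarly. The deck involution either preserves a cylinder, which can then be deformed alone, or exchanges it with another, and then the two must be deformed together.

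Apisa and Wright \cite{AW} classified the orbit closures with this behavior. Their theorem underlies the classification of high rank orbit closures \cite{AWhigh}, Apisa's work on zero Lyapunov exponents \cite{Apisa}, and recent work on the converse of Kra's theorem \cite{AANZ}. The purpose of this paper is to give it a short proof.

\subsection{Main result}
Let $\cM$ be a $\GL$ orbit closure of translation surfaces, possibly with marked points. A cylinder is \emph{free} if its shears and stretches stay in $\cM$. Two parallel cylinders are \emph{twins} if they are parallel and isometric on all nearby surfaces in $\cM$, and applying the same shear or stretch to both stays in $\cM$. The orbit closure is \emph{geminal} if every cylinder on every surface in it is free or has a twin.

One calls $\cM$ a \emph{full locus of covers} of $\cN$ if its surfaces cover surfaces of $\cN$, and all deformations of the base in $\cN$ lift to $\cM$. An \emph{Abelian double} is a full locus of connected degree two covers of a component of a stratum of Abelian differentials. A \emph{quadratic double} is a full locus of holonomy double covers of a component of a stratum of quadratic differentials. In both, every preimage of a marked point is marked or singular. Preimages of poles may also be marked, and there are no other marked points.

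\begin{thm}[Apisa--Wright {\cite[Theorem 1.1]{AW}}]\label{T:main}
Let $\cM$ be a geminal orbit closure that does not consist of branched covers of tori. Then $\cM$ is
\begin{enumerate}
\item a component of a stratum of Abelian differentials,
\item an Abelian or quadratic double, or
\item a full locus of covers of a quadratic double of a genus zero stratum.
\end{enumerate}
\end{thm}

The proof also shows that the covers in (3) can be chosen so that the preimage of each cylinder is a single cylinder. The paper \cite{AW} contains a companion result for torus covers, which we neither use nor reprove.

\begin{rem}\label{R:convention}
In case (3), two marked points of the base can meet while their marked preimages stay on different sheets. As is implicit in \cite{AW}, such limits of covers count as part of a full locus of covers.
\end{rem}

\subsection{The method}
Any pair of twins can be expanded until it covers the surface. The lengths of the horizontal saddle connections then range over a polytope $P$. An edge of $P$ describes a three-dimensional locus, and such loci are easy to list (Section~\ref{S:polytope}). Whether a given isometry between the twins respects the gluing of a saddle connection is a linear condition, so it can be tested on the edges at a single vertex.

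When the twins are not homologous, we must choose consistently between a translation and a rotation. The heights of the twins are equal piecewise linear functions, and comparing their breakpoints makes this choice (Section~\ref{S:nonhom}). When all twins are homologous, a short induction first passes to a quotient on which two cylinders cross exactly once (Section~\ref{S:hom}).

\subsection{Earlier work}
The only other proof we know is the original one. It is an induction on a stronger statement, and it includes a classification in rank one and a separate analysis of $\mathbb Z/2\times\mathbb Z/2$ covers. It relies on the classification of diamonds in \cite{AWdiamonds}, on the structure theorem for disconnected boundary components in \cite{CW}, on work of Masur--Zorich and Lanneau, and on the theorem of Mirzakhani and Wright that only strata have all cylinders free \cite[Theorem 1.5]{MWfull}. None of these is needed here, and the last is recovered in Section~\ref{S:proof}. Beyond the linearity of orbit closures, the only substantial results we quote are the three in Theorem~\ref{T:inputs}.

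Several elementary ideas are due to Apisa and Wright, and are reproved where they appear. These are the stability of twins, the over-collapsing argument and the notion of a good cover \cite[Section 4]{AW}; collapsing onto a cylinder and the rank one arguments behind Lemmas~\ref{L:good}(1) and~\ref{L:loopedge} \cite[Section 6]{AW}; and gluing a cover from two degenerations \cite[Lemma 2.3]{AWdiamonds}. The induction in Proposition~\ref{P:descent} is a reduced form of the one in \cite[Section 8.3]{AW}. What is new is the use of the polytope and of the breakpoints of the height function.

\section{Preliminaries on orbit closures}

\subsection{Tangent spaces and the boundary}
We write $X$ for a translation surface, $\omega$ for its differential, and $\Sigma$ for its set of zeros and marked points. Cylinders are open, maximal and disjoint from $\Sigma$. Orbit closures are immersed suborbifolds defined by real linear equations in period coordinates \cite{EM,EMM}, and at a self-intersection we always fix a branch. Let $T\subset H^1(X,\Sigma;\bR)$ be the real tangent space of $\cM$. For small $\eta\in T\otimes\bC$, let $X+\eta$ be the corresponding deformation. The \emph{rank} of $\cM$ is $\frac12\dim p(T)$, where $p$ is the map to absolute cohomology.

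\begin{thm}\label{T:inputs}
Let $\cM$ be an orbit closure.
\begin{enumerate}
\item The space $p(T)$ is symplectic \cite{AEM}.
\item The space $T$ is defined over a real number field, and every proper flat subbundle of $T$ lies in $\ker p$ \cite[Theorems 1.1 and 5.1]{Wfield}.
\item Suppose $X_n\in\cM$ converge to a connected surface $Z$ in the WYSIWYG partial compactification. View $H^1(Z,\Sigma)\subset H^1(X_n,\Sigma)$ as the annihilator of the vanishing cycles. After passing to a subsequence, $Z$ lies in an orbit closure in the boundary of $\cM$ with tangent space $T\cap H^1(Z,\Sigma)$, and $X_n+\eta\to Z+\eta$ for small $\eta$ tangent to it \cite{MWboundary}, \cite[Theorem 1.2]{CW}.
\end{enumerate}
\end{thm}

Call $X\in\cM$ \emph{generic} if $\omega$ lies in no proper subspace of $T\otimes\bC$ defined over a real number field. Almost every surface is generic, and by (2) generic surfaces have dense orbit.

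We identify $H^1(X,\Sigma)$ with $H_1(X\setminus\Sigma)$. The core curves of cylinders $B,C,D$ are written $\beta,\gamma,\delta$, and parallel cores are oriented alike. Shearing or stretching $C$ moves $X$ in the direction $\gamma$. If $X$ is horizontally periodic with cylinders of heights $h_j$, then $\Im\omega=\sum h_j\gamma_j$.

Cylinders are \emph{homologous} if their cores are homologous in $X$. A closed geodesic is nonseparating, so its class is primitive. Two disjoint homologous closed geodesics cut $X$ into two \emph{halves}. By Mayer--Vietoris, a class carried by both halves is a multiple of the class of these geodesics.

\subsection{Doubles and covers}\label{SS:doubles}
Suppose $X\in\cM$ has an involution $J$ with $J\Sigma=\Sigma$ and $J^*\omega=\pm\omega$, and that $T$ is the whole $\pm1$-eigenspace of $J$. Then $\cM$ agrees near $X$ with the double determined by $X\to X/J$, so it equals that double. Conversely, a double has such an involution, and the involution exchanges twins.

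The base $Y$ of a translation cover $\pi\colon X\to Y$ is always marked at $\pi(\Sigma)$.

\begin{lem}\label{L:covers}
Let $\pi\colon X\to Y$ be a translation cover with $X$ generic in $\cM$, and let $\cN$ be the orbit closure of $Y$. Then $\cM$ is a full locus of covers of $\cN$, and $\pi^*$ identifies their tangent spaces. The cover deforms to every generic surface in $\cM$.
\end{lem}

\begin{proof}
Covers of the same topological type as $\pi$ form a finite covering space of the stratum of $Y$. This space immerses in the stratum of $X$, by $\pi^*$ in period coordinates. The orbit closure of $\pi$ maps onto $\cN$ and into $\cM$, so $\pi^*$ sends the tangent space of $\cN$ into $T$. The image is defined over a number field and its complexification contains $\omega$, so it is $T$. Thus the deformations of $\pi$ fill an open invariant subset of $\cM$, which contains every dense orbit. The remaining surfaces are limits of covers, as in Remark~\ref{R:convention}.
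\end{proof}

\section{Properties of geminal orbit closures}

From now on $\cM$ is geminal. It is \emph{$h$-geminal} if all of its twins are homologous.

\subsection{Foundational results}
We first express twins in terms of $T$.

\begin{lem}\label{L:basic}
\leavevmode
\begin{enumerate}
\item A cylinder $C$ is free if and only if $\gamma\in T$. Distinct parallel cylinders $C,C'$ are twins if and only if $\gamma\notin T$ and $\gamma+\gamma'\in T$. So twins remain twins as long as they persist.
\item Suppose $X_n\in\cM$ converge to $Z$. Along a subsequence, a cylinder on $Z$ is either a limit of free cylinders or one of two cylinders that are a limit of twins. These two are homologous if the twins are. If $Z$ is connected, its boundary component is geminal, and these limits are its free cylinders and twins.
\item The space $T$ is defined over $\bQ$. If $\cM$ has rank one, it consists of torus covers.
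\end{enumerate}
\end{lem}

\begin{proof}
(1) A twin is not free, since stretching it alone changes only its own height. Conversely, suppose $\gamma\notin T$ and $\gamma+\gamma'\in T$. Then $C$ has a twin. Stretching $C\cup C'$ changes the height of $C$ and of no parallel cylinder but $C'$, so the twin is $C'$. (This argument is for smooth points of $\cM$. The limiting argument below carries it to each branch at a self-intersection.)

(2) A cylinder on $Z$ is a limit of cylinders on $X_n$. Their twins, if any, have the same dimensions, so they subconverge to a second cylinder on $Z$. Closed curves in $Z\setminus\Sigma$ can be carried to $X_n$, so homologous twins have homologous limits. The last statement follows from (1) and Theorem~\ref{T:inputs}(3).

(3) By (1), $T$ contains a rational class outside $\ker p$. By Theorem~\ref{T:inputs}(2), its monodromy orbit spans $T$. In rank one the real and imaginary parts of $\omega$ span the rational plane $p(T)$, so the absolute periods form a lattice.
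\end{proof}

A \emph{subequivalence class} is a free cylinder or a pair of twins, and its \emph{twist class} is $\gamma$ or $\gamma+\gamma'$. The twist classes in one direction are linearly independent and vanish on the cores in that direction. So each direction has at most $\dim\cM-1$ subequivalence classes.

The next lemma is our main tool. A \emph{cross curve} of a cylinder is a saddle connection that runs through it from one boundary to the other.

\begin{lem}\label{L:height}
Let $D,D'$ be twins. If $\eta\in T$ vanishes on their cores, then
\begin{equation}\label{E:height}
\min_\tau\eta(\tau)=\min_{\tau'}\eta(\tau'),
\end{equation}
where $\tau$ and $\tau'$ range over the cross curves of $D$ and $D'$, all oriented to cross in the same sense. Moreover:
\begin{enumerate}
\item If $\eta\in T$ vanishes on all saddle connections in $\overline{D'}$, then it vanishes on all saddle connections in $\overline D$.
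\item If $B,B'$ are twins and $\overline{B\cup B'}$ meets $\overline{D'}$ only in $\Sigma$, then it meets $\overline D$ only in $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Make the twins horizontal, of height $h$. On $X+i\epsilon\eta$ the cylinder $D$ is horizontal with height $h+\epsilon\min_\tau\eta(\tau)$, and likewise for $D'$. This gives \eqref{E:height}. For (1), apply \eqref{E:height} to $\pm\eta$, and note that a boundary saddle connection is a difference of cross curves.

For (2), let $\eta=\beta+\beta'$. By (1) we have $\eta(\delta)=0$, so $B$ and $B'$ do not cross $D$. Suppose $B$ shares a boundary saddle connection $\tau$ with $D$. Shear $B\cup B'$ so that a singularity on the far side of $B$ lies directly opposite an interior point of $\tau$, and so that no saddle connection in $\overline{B\cup B'}$ is perpendicular to $\beta$. Then reduce the height of $B\cup B'$ to zero. No singularities collide, so we stay in $\cM$, and $\overline{D'}$ is unchanged. But $\tau$ is now subdivided, and an initial part of it is homotopic to a former cross curve of $B$. So $\eta$ is nonzero on a saddle connection in $\overline D$, contradicting (1).
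\end{proof}

\subsection{Good covers}\label{SS:good}
A translation cover $\pi\colon X\to Y$ of degree $d$ is \emph{good} if every closed geodesic in $Y\setminus\pi(\Sigma)$ has connected preimage. In that case taking preimages is a bijection on cylinders. It preserves heights and multiplies circumferences and intersection numbers by $d$. Within a cylinder, the fibers are the orbits of rotation by $1/d$ of a turn. So a good cover of $X$ is determined by its degree.

Failure to be good is an open condition. So if the cover in Lemma~\ref{L:covers} is good, then all its deformations are good, and $\cN$ is geminal. Twins in $\cN$ are then the images of twins in $\cM$, and homologous twins correspond.

Let $m(X)$ be the least positive intersection number of two cylinders on $X$. A good cover satisfies $m(X)=d\,m(Y)$, and a torus has $m=1$. Since cylinders persist under small deformations, the minimum of $m$ on $\cM$ is attained at every generic surface.

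\begin{lem}\label{L:good}
Let $\cM$ be $h$-geminal.
\begin{enumerate}
\item If $\cM$ has rank one, then the map $X\to\bC/\Lambda$ is good, where $\Lambda$ is the lattice of absolute periods.
\item If $\cM$ has rank at least two, then every cylinder becomes parallel to a non-homologous cylinder after a small deformation.
\item If $\cM$ has rank at least two, then every translation cover defined on a generic surface is good.
\end{enumerate}
\end{lem}

\begin{proof}
The absolute class of every core lies in $p(T)$. Since $p(T)$ is symplectic, parallel cores whose periods are proportional on $T$ are homologous. The covers $\pi\colon X\to Y$ in (1) and (3) satisfy $p(T)\subset\pi^*H^1(Y)$. So for these covers, all components of the preimage of a closed geodesic are homologous.

(1) The map $\pi_*$ is onto on integral homology, so $\pi^*$ preserves primitive classes. Hence there is only one component.

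(2) Let $\gamma$ be horizontal. The classes in $p(T)$ vanishing on $\gamma$ form a space of dimension at least three. So we can perturb $\Im\omega$ to a rational class that vanishes on $\gamma$ and is not a multiple of $\gamma$ in absolute cohomology. The new surface is horizontally periodic, and $\Im\omega=\sum h_j\gamma_j$ gives the claim.

(3) Suppose a closed geodesic $\beta_Y$ has two lifts $\beta_1,\beta_2$. By (2) and Lemma~\ref{L:covers}, we may assume that there is a parallel closed geodesic $\delta$ not homologous to them. Since $Y\setminus\beta_Y$ is connected, each half of $X\setminus(\beta_1\cup\beta_2)$ maps onto it, and so contains a lift of $\pi(\delta)$. Thus the class of $\delta$ is carried by both halves, which is a contradiction.
\end{proof}

\section{The polytope of a pair of twins}\label{S:polytope}

In this section we construct the polytope and describe its edges.

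\subsection{Surfaces covered by a pair of twins}

\begin{lem}\label{L:expand}
Let $\bfC$ be a horizontal subequivalence class. There is a path in $\cM$ along which $\bfC$ persists, ending at a surface covered by $\overline\bfC$. If a cylinder of $\bfC$ is crossed exactly once by some cylinder $K$, this can be arranged on the final surface as well.
\end{lem}

\begin{proof}
Shear the surface so that it has no vertical saddle connection and $K$ is nearly vertical. Contract the vertical direction outside $\bfC$ by a factor $t$. This is a diagonal matrix followed by a stretch of $\bfC$, so it stays in $\cM$. The vertical leaves are dense and do not change, so no singularities collide as $t\to0$. The limit consists of the cylinders of $\bfC$, glued by the first return map. A vertical strip in $K$ that overlaps itself after one turn survives in the limit, and it contains the required closed geodesic.
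\end{proof}

So let $X$ be covered by horizontal twins $C_0,C_1$ of height one. We call its horizontal saddle connections \emph{letters}. Each letter has two \emph{copies}, one on the top of a cylinder and one on the bottom of a cylinder. The endpoints of the copies are \emph{corners}. A letter is a \emph{loop} if both copies are on the same cylinder. The other letters form two sets $\cE_0,\cE_1$, where the letters of $\cE_i$ are on the top of $C_i$ and the bottom of $C_{1-i}$. There are no loops exactly when $C_0$ and $C_1$ are homologous.

A class in $T$ that vanishes on all letters is a multiple of $\gamma_0+\gamma_1$. Fix a cross curve $\sigma$ of $C_0$ and let $V=\{v\in T:v(\sigma)=0\}$. An element of $V$ is determined by its values on the letters, and it has equal sums over $\cE_0$ and $\cE_1$. Define the rational polytope
\[
P=\{v\in V: v(\gamma_0)=1,\ v(e)\geq0\text{ for all letters }e\}.
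\]
For $v\in P$, let $X_v$ be the surface with periods $v+i(\gamma_0+\gamma_1)$, in which letters of length zero are contracted. Changing $\sigma$ only shears $X_v$. Let $\supp v$ be the set of letters of positive length, and let $P_0$ be the face of $P$ on which all loops vanish. A vertex is \emph{simple} if its support has just one letter on each of the four boundary circles.

If $v$ is interior to $P$, then $X_v\in\cM$. If $v$ is interior to a face $F$ that meets $P_0$, then $X_v$ is connected. By Theorem~\ref{T:inputs}(3) and Lemma~\ref{L:basic}, it lies in a geminal orbit closure $\cM_F$ of dimension $\dim F+2$, whose polytope is $F$.

Let $s$ be a loop on $C_0$. There is a cylinder $B_s\subset\overline{C_0}$ that crosses only $s$, once. Classes in $T$ agree on $\gamma_0$ and $\gamma_1$, so $B_s$ is not free. For the same reason its twin, which has the same holonomy, is a cylinder $B_{s'}$ for a loop $s'$ on $C_1$. The same holds with $C_0$ and $C_1$ exchanged. Thus $v(s)=v(s')$ on $V$, and the twist class gives a simple vertex $v_s$ with support $\{s,s'\}$. It follows that $P$ is a pyramid with apex $v_s$, and that every vertex is some $v_s$ or lies in $P_0$. When working with $s$, we take $\sigma$ to be a side of $B_s$, so that $B_s$ and $B_{s'}$ are vertical.

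\subsection{Swaps}

\begin{defn}
A \emph{swap} is a family, for $v\in P$, of isometric involutions of $C_0\sqcup C_1$ taking a fixed corner of $C_0$ to a fixed corner of $C_1$. We require it to be either a \emph{translation} or a \emph{rotation} by $\pi$. A swap \emph{fits} a vertex $w$ if, for all $v\in P$,
\begin{itemize}
\item it sends the two copies of each letter of $\supp w$ onto the two copies of a letter of $\supp w$, and
\item it exchanges any two letters of $\supp w$ that lie on the same boundary circle.
\end{itemize}
It fits $w$ \emph{along} a face $F$ if this holds for all $v\in F$.
\end{defn}

For example, the translation $J_s^+$ and the rotation $J_s^-$ that take $B_s$ to $B_{s'}$ both fit $v_s$. A translation can fit only simple vertices. If a rotation fits a vertex $w$ of $P_0$, then $\supp w$ consists of one orbit in $\cE_0$ and one in $\cE_1$.

\begin{lem}\label{L:fit}
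\leavevmode
\begin{enumerate}
\item Two swaps of the same kind that fit a common vertex are equal.
\item A swap that fits $w$ along every edge at $w$ fits $w$.
\item Suppose a swap $J$ fits every vertex. If $J$ is a translation, then $\cM$ is an Abelian double. If $J$ is a rotation and adjacent vertices of $P_0$ always share a letter, then $\cM$ is a quadratic double.
\end{enumerate}
\end{lem}

\begin{proof}
The definition prescribes where each corner of $\supp w$ must go, which gives (1). The horizontal position of a corner is a linear function of $v$, modulo the circumference. So fitting $w$ says that certain linear functions take integer values on $P$. If they do so on the edges at $w$, they are constant on these edges and hence on $P$. This gives (2).

In (3), every letter is in the support of a vertex. So $J$ is an involution of $X$ preserving $\Sigma$, and $T$ lies in the appropriate eigenspace. An element of this eigenspace is determined, up to multiples of $\gamma_0+\gamma_1$, by a $J$-invariant function on the letters with equal sums over $\cE_0$ and $\cE_1$. By Section~\ref{SS:doubles}, it suffices to show that the vertices span these functions.

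For a translation, each orbit of letters is the support of a vertex. For a rotation this is true of the orbits of loops. The other orbits are the nodes of a bipartite graph, in which each vertex of $P_0$ joins the two orbits in its support. This graph is connected, because adjacent vertices share an orbit. So the vertices of $P_0$ span the functions with equal sums.
\end{proof}

\subsection{The edges}
We begin with the edges that join a loop to $P_0$.

\begin{lem}\label{L:loopedge}
Let $s$ be a loop and $w$ a vertex of $P_0$. On the edge $[v_s,w]$, the complement of $B_s\cup B_{s'}$ consists of one vertical cylinder $K$ if $w$ is simple, and of vertical twins $K,K'$ otherwise. These cross $C_0$ and $C_1$ once each, and in the same order.

In particular, $X_w$ is a torus and $J_s^-$ fits $w$ along this edge. A three-dimensional geminal orbit closure that is not $h$-geminal is a quadratic double.
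\end{lem}

\begin{proof}
Take a rational point inside the edge, so that the vertical direction is periodic. The orbit closure of the edge has dimension three. So there is exactly one vertical subequivalence class besides $\{B_s,B_{s'}\}$, and the rank is one. The two vertical twist classes are therefore proportional in absolute homology.

It follows that there is a function on the surface, locally constant off the vertical cores, that increases by $1$ on crossing $K$ or $K'$ to the right and drops by a constant on crossing $B_s$ or $B_{s'}$. The function increases as we travel around $C_0$ from $B_s$ back to $B_s$, and likewise around $C_1$. So each of $K,K'$ is met at most once by each $C_i$, in an order determined by the function. Both are met, since they cross no loops. This proves the first claim.

Thus the rectangles $C_0\setminus B_s$ and $C_1\setminus B_{s'}$ are glued to each other by vertical translations. Each of their horizontal sides is one letter or two letters of equal length. So $X_w$ is a torus and $J_s^-$ fits $w$ along the edge. For the last claim, form the polytope of a non-homologous pair of twins. It is a single edge $[v_s,w]$, and Lemma~\ref{L:fit}(3) applies.
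\end{proof}

Say that an edge $F$ of $P_0$ has \emph{type Q} if $\cM_F$ is a quadratic double, and \emph{type T} otherwise.

\begin{lem}\label{L:edge}
Let $F=[w,w']$ be an edge of $P_0$ such that $X_w$ is a torus. If $\cM_F$ is $h$-geminal, then all surfaces on $F$ are tori. Moreover:
\begin{itemize}
\item[(Q)] If $F$ has type Q, then some rotation fits both $w$ and $w'$ along $F$. Their supports agree in one of $\cE_0,\cE_1$ and are disjoint in the other.
\item[(T)] Suppose $F$ has type T. Then, up to $\GL$, the surfaces of $\cM_F$ near $X_w$ are obtained from $X_w$ by replacing each marked point $q$ by $q+z$, by $q-z$, or by both, where $z\in\bC$ is small.

Let $L_0,L_1$ be distinct parallel closed geodesics on $X_w$, each through a marked point. Then both signs occur on each $L_i$. For $z$ transverse to $L_i$, the marked points near $L_i$ therefore bound a thin cylinder $D_i$. The cylinders $D_0,D_1$ are twins.
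\end{itemize}
\end{lem}

\begin{proof}
If $\cM_F$ is $h$-geminal, its surfaces are good covers of tori by Lemma~\ref{L:good}(1). Two cylinders on $X_w$ cross once, and they persist nearby, so the degree is one. This proves the first claim.

If $F$ has type Q, the holonomy involution exchanges $C_0$ and $C_1$ and preserves each $\cE_i$. The dimension of its $(-1)$-eigenspace is the number of orbits of letters, so there are three orbits. All invariant lengths occur, and (Q) follows.

If $F$ has type T, then $\cM_F$ is $h$-geminal by Lemma~\ref{L:loopedge}, so it consists of tori. The orbit closure of $X_w$ has dimension two. So each periodic direction on $X_w$ has one cylinder or two of equal height. Hence, taking a marked point as the origin, all marked points of $X_w$ are $2$-torsion. Nearby surfaces of $\cM_F$ have marked points $q+az$, where $q$ is $2$-torsion and the real \emph{velocities} $a$ are constants, not all equal. By translating and rescaling $z$, we make the extreme velocities $\pm1$.

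Let $U_i$ be the set of velocities that occur on $L_i$. For $z$ transverse to $L_i$, there are two thick cylinders parallel to $L_i$, and one thin cylinder for each gap in $U_0$ or $U_1$. The thick cylinders are twins, since they are twins on $X_w$. Equality of their heights says that $U_0$ and $U_1$ have the same midrange, which must be $0$. The thin cylinders form a single subequivalence class, since $\dim\cM_F=3$. So either
\begin{itemize}
\item $U_0=U_1=\{\pm1\}$, and the two thin cylinders are twins, or
\item one $U_i$ is $\{0\}$ and the other is $\{\pm1\}$ or $\{0,\pm1\}$.
\end{itemize}
Suppose the velocity $0$ occurs. Then the second alternative holds for every choice of $L_0,L_1$. Any two marked points of $X_w$ are separated by some choice, so the velocities $\pm1$ occur at only one point $q$. Then $x\mapsto-x$ preserves the marked points and moves just one pair of them. So $\cM_F$ is a quadratic double, contrary to assumption. Hence the first alternative always holds.
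\end{proof}

\begin{rem}\label{R:thin}
Let $F$ have type T, let $\xi=w'-w$, and take $L_i$ to be the top of $C_i$. For $v\in F$ near $w$, the surface $X_v+i\epsilon\xi$ has thin horizontal twins $D_0,D_1$. The letters of $\cE_i$ on which $\xi\neq0$ are cross curves of $D_i$, and there is at least one. All of this persists when $v$ is moved slightly into a larger face. Also, if $w$ is simple, then its two letters have equal length along $F$.
\end{rem}

\begin{lem}\label{L:sametype}
If $X_w$ is a torus for every vertex $w$ of $P_0$, then all edges of $P_0$ have the same type.
\end{lem}

\begin{proof}
We work in $\cM_{P_0}$. Suppose an edge of type T with direction $\xi$ and an edge of type Q with direction $\eta$ leave the same vertex $w$. By (Q), we may assume that $\eta$ vanishes on $\cE_1$ and is nonzero on every letter of $\supp w\cap\cE_0$. On $\cE_0$ the function $\xi$ is not identically zero, has sum zero, and is nonnegative off $\supp w$. So it is nonzero on some letter $t\in\supp w\cap\cE_0$.

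Consider the twins $D_0,D_1$ of Remark~\ref{R:thin}. The letter $t$ is a cross curve of $D_0$, and $\eta(t)\neq0$. But $\overline{D_1}$ lies in the half of the surface that retracts onto the letters of $\cE_1$, so $\eta$ vanishes on all its saddle connections. This contradicts Lemma~\ref{L:height}(1).
\end{proof}

\section{Non-homologous twins}\label{S:nonhom}

This section proves the following, with no assumption on the rank.

\begin{prop}\label{P:nonhom}
If $\cM$ is not $h$-geminal, then it is an Abelian or quadratic double.
\end{prop}

Form the polytope of a non-homologous pair of twins. There is a loop, so by Lemmas~\ref{L:loopedge} and~\ref{L:sametype} all edges of $P_0$ have the same type. For $\eta\in V$ and a word $W$ in the letters, let $\mu(W)$ be the least value of $\eta$ on an initial segment of $W$, including the empty one.

\begin{lem}\label{L:dichotomy}
Let $y$ be a vertex fitted by a translation $J_y^+$. Then $y$ is also fitted by a rotation $J_y^-$, and every simple vertex is fitted by $J_y^+$ or by $J_y^-$.
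\end{lem}

\begin{proof}
The two letters of $y$ have equal length on $V$, so every other vertex vanishes on them. They span a parallelogram in $C_0$, and $J_y^+$ takes it to a parallelogram in $C_1$. Let $J_y^-$ be the rotation exchanging these parallelograms.

Remove the parallelograms. Let $W_1$ be the remaining top of $C_0$, read from left to right, and let $W_2$ be the remaining bottom, read from right to left. Define $W_3$ and $W_4$ in the same way for $C_1$. All four words have the same length $b(v)$. The swap $J_y^+$ lays $W_1$ over $W_3$ and $W_2$ over $W_4$. The swap $J_y^-$ lays $W_1$ over $W_4$ and $W_2$ over $W_3$.

Given $\eta\in V$, add a multiple of $y$ so that $\eta(\gamma_0)=0$. This does not change $\eta$ on the words. Let $\tau$ be a side of the parallelogram in $C_0$. The minimum of $\eta$ on the cross curves of $C_0$ is $\eta(\tau)-b(\eta)+\mu(W_1)+\mu(W_2)$. The same formula holds for $C_1$, with the same first two terms. So \eqref{E:height} gives
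\begin{equation}\label{E:words}
\mu(W_1)+\mu(W_2)=\mu(W_3)+\mu(W_4)\qquad\text{for all }\eta\in V.
\end{equation}

Let $z\neq y$ be a simple vertex. Its letter in $W_k$ occupies an interval $[l_k(v),r_k(v)]$. For $v$ interior to $P$ and $N>0$,
\[
\mu(W_k)=\begin{cases}\min(0,\ r_k(v)-N)&\text{if }\eta=v-Nz,\\ \min(-l_k(v),\ N-b(v))&\text{if }\eta=Nz-v.\end{cases}
\]
Compare the breakpoints of the two sides of \eqref{E:words} as functions of $N$. We get
\[
\{r_1,r_2\}=\{r_3,r_4\}\qquad\text{and}\qquad\{l_1,l_2\}=\{l_3,l_4\}
\]
at each $v$, and hence as pairs of linear functions.

The letters of $z$ in $W_1$ and $W_4$ have equal length, as do those in $W_2$ and $W_3$. So if either equality matches $1$ with $4$ and $2$ with $3$, then both do, and $J_y^-$ fits $z$. Otherwise both match $1$ with $3$ and $2$ with $4$, and $J_y^+$ fits $z$.
\end{proof}

\begin{cor}\label{C:simple}
For each loop $s$, one of $J_s^+,J_s^-$ fits all simple vertices.
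\end{cor}

\begin{proof}
Suppose $J_s^-$ does not fit a simple vertex $y$, and $J_s^+$ does not fit a simple vertex $z$. Then $J_s^+$ fits $y$, so $J_y^+=J_s^+$. By Lemma~\ref{L:dichotomy}, both $J_s^-$ and $J_y^-$ fit $z$. So they are equal, and $J_s^-$ fits $y$ after all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nonhom}]
There are two cases.

\step{Case 1: Every vertex is simple.}
By Corollary~\ref{C:simple}, some swap $J$ fits every vertex. Lemma~\ref{L:fit}(3) finishes the proof unless $J$ is a rotation and $P_0$ has an edge $[w,w']$ of type T. We show that $J_s^+$ then fits every vertex as well.

All edges of $P_0$ have type T. By Remark~\ref{R:thin}, the two letters of a vertex of $P_0$ have equal length along every edge at that vertex, and hence on $V$. So the vertices have disjoint supports and form a basis of $V$. Each boundary circle spells a cyclic word in which every vertex appears once.

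Let $t_i$ and $t_i'$ be the letters of $w$ and $w'$ in $\cE_i$. Let $A_i$ be the word on the top of $C_i$ that runs from $t_i'$ rightwards to $t_i$, excluding both. Consider the twins $D_0,D_1$ of Remark~\ref{R:thin}, for $v$ interior to $P$. The cylinder $D_i$ is made of a trapezoid in $C_i$, with sides $t_i',t_i$ and top $A_i$, together with the image of this trapezoid under $J$. So \eqref{E:height} reads
\[
\eta(t_0')+2\mu(A_0)=\eta(t_1')+2\mu(A_1).
\]
Adding a multiple of $w$ makes any $\eta\in V$ vanish on the cores of the $D_i$, and affects neither side. Hence $\mu(A_0)=\mu(A_1)$ for all $\eta\in V$.

Giving one vertex the value $-1$ and the rest $0$ shows that $\mu$ detects which vertices occur in a word. Giving a second vertex the value $1$ shows that $\mu$ detects their order. So $A_0=A_1$ as words in the vertices. Exchanging $w$ and $w'$ gives the same for the complementary arcs. Thus the tops of $C_0$ and $C_1$ spell the same cyclic word, and, by applying $J$, so do the bottoms. Hence $J_s^+$ fits every vertex, and $\cM$ is an Abelian double.

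\step{Case 2: Some vertex is not simple.}
Let $w$ be any such vertex, let $s$ be any loop, and let $K,K'$ be as in Lemma~\ref{L:loopedge}.

\begin{sublem}
No edge at $w$ has type T.
\end{sublem}

\begin{proof}
On $X_w$, the cylinders $K,K'$ are separated by two vertical closed geodesics $L_0,L_1$. Each contains a marked point, and one of them, say $L_0$, is what remains of $B_s$ and $B_{s'}$. Move a little along an edge of type T. By (T), there are thin twins $D_0,D_1$ near $L_0,L_1$, and the side $\sigma$ of $B_s$ lies in $\overline{D_0}$. Now move very slightly towards $v_s$. Then $B_s$ crosses or borders $D_0$, while $B_s\cup B_{s'}$ is far from $D_1$. This contradicts Lemma~\ref{L:height}(2).
\end{proof}

\begin{sublem}
The rotation $J_s^-$ fits $w$.
\end{sublem}

\begin{proof}
By Lemma~\ref{L:fit}(2), it is enough to check each edge at $w$. The edge $[w,v_s]$ is covered by Lemma~\ref{L:loopedge}.

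Along an edge of type Q, the letters in one of $\cE_0,\cE_1$ keep their lengths. So $J_s^-$ continues to match these letters as it does at $w$. It therefore agrees with the rotation given by (Q).

It remains to treat $[w,v_x]$ for another loop $x$. By Lemma~\ref{L:loopedge}, it suffices to show that $J_s^-=J_x^-$ along this edge. This is clear if $J_s^-$ fits $v_x$, so assume that $J_s^+$ does. Use the notation of Lemma~\ref{L:dichotomy} with $y=v_s$ and $z=v_x$. Then $l_1=l_3$ and $l_2=l_4$.

The two rotations agree on $X_w$, so $l_1(w)\equiv l_4(w)\pmod 1$. Both $l_1$ and $l_4$ vanish at $v_x$. If $l_1(w)=l_4(w)$, then $l_1=l_4$ along the edge and we are done. Otherwise $\{l_1(w),l_4(w)\}=\{0,1\}$. Since $W_2$ and $W_4$ are read backwards, this means that $x$ and $x'$ lie to the left of $\supp w$ in all four words, or to the right in all four. So on the triangle with vertices $v_s,v_x,w$, the twins $B_x,B_{x'}$ are vertical and border exactly one of $K,K'$. This contradicts Lemma~\ref{L:height}(2).
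\end{proof}

By the first sublemma, all edges of $P_0$ have type Q. By the second, $J=J_s^-$ fits every non-simple vertex. In particular $J$ does not depend on $s$, so it fits every $v_s$. A simple vertex of $P_0$ lies on an edge of type Q, along which its two letters have different lengths. So no translation fits it, and by Lemma~\ref{L:dichotomy} the rotation $J$ does. Lemma~\ref{L:fit}(3) shows that $\cM$ is a quadratic double.
\end{proof}

\section{Homologous twins}\label{S:hom}

We first treat the case where no cover is involved, and then reduce to it.

\subsection{Twins that are crossed once}

\begin{prop}\label{P:once}
Let $\cM$ be $h$-geminal of rank at least two. Suppose that a cylinder with a twin is crossed exactly once by some cylinder. Then $\cM$ is a quadratic double of a genus zero stratum.
\end{prop}

\begin{proof}
Form the polytope $P=P_0$ of these twins, using Lemma~\ref{L:expand} to keep a cylinder that crosses $C_0$ once. Its twist class gives a point of $P$ with at most two letters on each boundary circle. So some vertex $w$ has this property. Two letters have only one cyclic order, so $X_w$ is a torus. By Lemma~\ref{L:edge}, all surfaces on all edges are tori. By Lemma~\ref{L:sametype}, all edges have the same type.

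Suppose that this type is T. Let $\xi$ be the direction of an edge at $w$. The twins $D_0,D_1$ of Remark~\ref{R:thin} are homologous and lie in different halves of $X\setminus(\gamma_0\cup\gamma_1)$. So they are homologous to $\gamma_0$. On the edge, $\gamma_0+\gamma_1+\epsilon\xi$ is a combination of $\gamma_0+\gamma_1$ and $\delta_0+\delta_1$, so $p(\xi)$ is a multiple of $p(\gamma_0)$. These directions $\xi$, together with $w$ and $\gamma_0+\gamma_1$, span $T$. Hence $\cM$ has rank one, which is a contradiction.

So all edges have type Q. Given a vertex $w$, let $J_w$ be the rotation that sends one chosen corner of $\supp w$ to the place required for a fit. Along each edge at $w$ it agrees with the rotation given by (Q). So it fits $w$, by Lemma~\ref{L:fit}(2). Adjacent vertices share an orbit of letters, so $J=J_w$ does not depend on $w$. By Lemma~\ref{L:fit}(3), $\cM$ is a quadratic double.

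The surface $X/J$ is obtained from $C_0$ by gluing each boundary circle to itself. It is a sphere provided that no two orbits of letters are linked. All invariant lengths occur, so any two orbits in $\cE_i$ appear together on an edge of $P$. If they were linked, the top of $C_i$ would read $e\,f\,e'f'$ on this edge, and the bottom of $C_{1-i}$ would read $f\,e\,f'e'$. These cyclic orders differ, so the surfaces on the edge would not be tori.
\end{proof}

\subsection{Finding the cover}
Call $\cM$ \emph{paired} if every cylinder has a homologous twin. To \emph{collapse} a pair of twins $\bfC$, choose a cross curve $\tau$ and contract $\bfC$ in the direction of $\tau$ until its height is zero. Say that $\bfC$ is \emph{rigid} if the periods of its boundary saddle connections are proportional on $T$.

\begin{lem}\label{L:collapse}
Let $\cM$ be paired, and let $\bfC$ be a rigid pair of twins on a generic surface $X$, with $\overline\bfC\neq X$. Then the collapse $Z$ is connected, and it is generic in a paired orbit closure of smaller dimension.
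\end{lem}

\begin{proof}
By rigidity and \eqref{E:height}, the two cylinders of $\bfC$ change by a common linear map as $X$ varies. So the topology of $Z$ is locally constant, and to test connectedness we may assume that $X$ and $Z$ are square-tiled.

Suppose $Z$ has two components $Z'$ and $Z''$. They contain the images of boundary saddle connections $\tau'$ and $\tau''$ of $\bfC$. Choose a cylinder on $Z'$ that crosses $\tau'$. By Lemma~\ref{L:basic}(2), it belongs to a limit of homologous twins, and both of these lie in $Z'$. Their twist class lies in $T$, is nonzero on $\tau'$, and is zero on $\tau''$. This contradicts rigidity.

So $Z$ is connected, and its boundary component is paired by Lemma~\ref{L:basic}(2). In period coordinates the collapse is $\omega\mapsto\omega-\omega(\tau)(\gamma+\gamma')$. This is a rational projection of $T$ onto the hyperplane annihilating $\tau$, which contains the tangent space of the boundary component. So it preserves genericity.
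\end{proof}

\begin{prop}\label{P:descent}
If $\cM$ is paired, then every generic $X\in\cM$ is a good cover of a torus or of a generic surface in a quadratic double of a genus zero stratum.
\end{prop}

\begin{proof}
We induct on $\dim\cM$. Rank one is Lemma~\ref{L:good}(1), so assume that the rank is at least two. By Lemma~\ref{L:covers}, it suffices to treat one generic surface.

We will use that $m(Y)=1$ when $Y$ is generic in a paired quadratic double. Indeed, in the polytope of such a double, all lengths invariant under the involution occur. So a vertex has at most two letters on each circle and gives a torus. Two cylinders crossing once on this torus persist to the double.

\step{Step 1: Two collapses.}
By Lemma~\ref{L:good}(2), some surface has two parallel, non-homologous pairs of twins $\bfC_1,\bfC_2$. Their periods are independent on $T$. So we can perturb to a generic $X$ on which the two pairs are rigid, disjoint and not parallel. Their closures then meet only in $\Sigma$.

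Let $X_i$ be the collapse of $\bfC_i$, and let $X_{12}$ be the result of both collapses. By Lemma~\ref{L:collapse}, all three surfaces are connected and generic in smaller paired orbit closures. Induction gives good covers $\pi_i\colon X_i\to Y_i$, of degree $d_i=m(X_i)$.

The set $\overline\bfC_2\subset X_1$ is a union of fibers of $\pi_1$. Collapsing it and its image gives a cover $X_{12}\to Y_{12}$ of degree $d_1$. This cover is good, since each cylinder on $X_{12}$ is present before the end of the collapse. If $Y_1$ is a torus, then so is $Y_{12}$. Otherwise the holonomy involution of $Y_1$ survives the collapse, and by Theorem~\ref{T:inputs}(3) and Lemma~\ref{L:collapse}, $Y_{12}$ is generic in a paired quadratic double. In both cases $m(Y_{12})=1$, so $d_1=m(X_{12})$.

By symmetry $d_2=d_1$, and we call this number $d$. A good cover is determined by its degree, so $\pi_1$ and $\pi_2$ induce the same cover $\pi_{12}$ of $X_{12}$.

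\step{Step 2: Gluing.}
In this step we ignore the finitely many points in the fibers through $\Sigma$. The set $X_1\setminus\overline\bfC_2$ is a union of fibers of $\pi_1$. It embeds in $X_{12}$, and these become fibers of $\pi_{12}$. The same holds for $X_2\setminus\overline\bfC_1$ and $\pi_2$. In $X_{12}$ the two sets intersect in $U=X\setminus(\overline\bfC_1\cup\overline\bfC_2)$. So $U$ is a union of fibers of both $\pi_1$ and $\pi_2$, and the two maps have the same fibers on $U$.

It follows that $X\setminus\overline\bfC_1=U\cup\overline\bfC_2$ is a union of fibers of $\pi_1$, and that $X\setminus\overline\bfC_2$ is a union of fibers of $\pi_2$. These two open sets cover $X$. The fibers therefore define an equivalence relation on $X$, given locally by translations, whose classes have $d$ points. Taking the quotient and filling in the punctures gives a translation cover $\pi\colon X\to Y$ of degree $d$.

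\step{Step 3: The base.}
The cover $\pi$ is good by Lemma~\ref{L:good}(3). So the orbit closure $\cN$ of $Y$ is paired, and it has the same rank as $\cM$. Cylinders on $X_1$ persist on nearby surfaces of $\cM$, so
\[
d\,m(Y)=m(X)\leq m(X_1)=d.
\]
Thus $m(Y)=1$. By Proposition~\ref{P:once}, $\cN$ is a quadratic double of a genus zero stratum.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

By Lemma~\ref{L:basic}(3), $\cM$ has rank at least two. If it is not $h$-geminal, then it is a double by Proposition~\ref{P:nonhom}. So assume that it is $h$-geminal.

Suppose that some surface has a free cylinder $C$. By Lemma~\ref{L:expand}, we may assume that $C$ is horizontal and covers the surface. Each horizontal saddle connection $s$ then gives a cylinder $B_s$ that crosses only $s$ and crosses $C$ once. The cores of $C$ and of the $B_s$ form a basis of $H^1(X,\Sigma;\bR)$. If every $B_s$ is free, then $T$ is the whole space and $\cM$ is a component of a stratum. Otherwise some $B_s$ has a twin, and $\cM$ is a quadratic double by Proposition~\ref{P:once}.

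If no cylinder is free, then $\cM$ is paired. Since the rank is at least two, a generic surface does not cover a torus. By Proposition~\ref{P:descent} and Lemma~\ref{L:covers}, $\cM$ is a full locus of good covers of a quadratic double of a genus zero stratum. \qed

\begin{thebibliography}{AANZ26}

\bibitem[Api21]{Apisa} P.~Apisa, \emph{Invariant subvarieties of minimal homological dimension, zero Lyapunov exponents, and monodromy}, arXiv:2103.02133.

\bibitem[AANZ26]{AANZ} P.~Apisa, J.~Aygun, D.~Novikov, and A.~Zimmer, \emph{The converse of Kra's theorem}, arXiv:2611.35276.

\bibitem[AW22]{AW} P.~Apisa and A.~Wright, \emph{Generalizations of the Eierlegende-Wollmilchsau}, Camb. J. Math. \textbf{10} (2022), arXiv:2011.09452.

\bibitem[AW23]{AWhigh} P.~Apisa and A.~Wright, \emph{High rank invariant subvarieties}, Ann. of Math. (2) \textbf{198} (2023), arXiv:2102.06567.

\bibitem[AW24]{AWdiamonds} P.~Apisa and A.~Wright, \emph{Reconstructing orbit closures from their boundaries}, Mem. Amer. Math. Soc. \textbf{298} (2024), arXiv:2011.08807.

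\bibitem[AEM17]{AEM} A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric $SL(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem[CW21]{CW} D.~Chen and A.~Wright, \emph{The WYSIWYG compactification}, J. Lond. Math. Soc. (2) \textbf{103} (2021), arXiv:1908.07436.

\bibitem[EM18]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\bR)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018).

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\bR)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015).

\bibitem[MW17]{MWboundary} M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017), arXiv:1508.01446.

\bibitem[MW18]{MWfull} M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. \textbf{167} (2018), arXiv:1608.02147.

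\bibitem[Wri14]{Wfield} A.~Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014), arXiv:1210.4806.

\end{thebibliography}

\end{document}
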